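\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\score}{\mathfrak{s}}
\newcommand{\defeq}{\triangleq}

\title{Bounding Hellinger Distance with a Single Test Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note gives a one-page proof of the Austern--Mackey bound on the Hellinger
distance to a Gaussian and sharpens the bound by a factor of two. The
summability hypothesis must be read with absolute moments, as in the original
proof: we show that the printed version, with signed moments, admits a
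counterexample.
\end{abstract}

\noindent\textbf{Keywords:} Hellinger distance; Stein's method; exchangeable
pairs; Fisher information.

\section{Introduction}

\citet{AM} used exchangeable pairs to bound the Hellinger distance from a
random variable to a Gaussian. We give a short proof of a sharper form of their
main theorem (Thm.~\ref{main}). The idea is to take the Ornstein--Uhlenbeck
transition density as the only test function. Both parts of the bound then
follow from one Cauchy--Schwarz inequality, and no auxiliary lemma is needed.

One hypothesis requires care. The statement in \citet{AM} assumes that certain
\emph{signed} conditional moments are summable, while its proof uses
summability of the \emph{absolute} moments. Thm.~\ref{main} assumes no more
than that proof uses. Prop.~\ref{counter}, which plays no part in our argument,
shows that the signed condition alone is insufficient.

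\section{The Hellinger Bound}

We first fix notation. Let $Z$ be standard normal with density $\varphi$,
independent of all other variables, and let
$h_k\defeq(-1)^k\varphi^{(k)}/\varphi$ be the Hermite polynomials, so that
$\|h_k(Z)\|_2^2=k!$. For a random variable $S$ with Lebesgue density $f_S$, put
$H(S,Z)\defeq(\frac12\int(\sqrt{f_S}-\sqrt\varphi)^2dx)^{1/2}$. Functions
$\score_S$ and $I_S$ are \emph{first- and second-order scores} of $S$ if
$\score_S(S)$ and $I_S(S)$ are integrable and
\begin{equation}\label{scores}
\E[\score_S(S)\Psi(S)]=-\E[\Psi'(S)],\qquad
\E[I_S(S)\Psi(S)]=\E[\Psi''(S)]\qquad\text{for all }\Psi\in C_c^\infty.
\end{equation}
In particular, $\score_Z(x)=-x$ and $I_Z(x)=x^2-1$. For $t>0$, set
\[
\sigma_t\defeq\sqrt{1-e^{-2t}},\qquad a_t\defeq e^{-t}/\sigma_t,\qquad
Z_t\defeq e^{-t}S+\sigma_tZ.
\]
We write $f_t$ for the density of $Z_t$, put
$(\score_{Z_t},I_{Z_t})\defeq(\partial_xf_t/f_t,\partial_x^2f_t/f_t)$, and
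define
\[
\Delta_t\defeq
\|I_{Z_t}(Z_t)-I_Z(Z_t)+Z_t(\score_{Z_t}(Z_t)-\score_Z(Z_t))\|_2.
\]

\begin{theorem}[Hellinger bound from exchangeable pairs]\label{main}
Let $\X$ take values in a Polish space $\mathcal X$, and let
$g:\mathcal X\to\R$ be measurable. Suppose that $S\defeq g(\X)$ has a Lebesgue
density and scores for which $\score_S(S)$, $S\score_S(S)$, and $I_S(S)$ are
square integrable. Fix $s\in\R$, $D\in(0,1)$, and a measurable anti-symmetric
$F:\mathcal X^2\to\R$. For each $t\ge t_D\defeq-\frac12\log(1-D)$, let
$(\X,\X^t)$ be an exchangeable pair, write $S^t\defeq g(\X^t)$,
$\delta_t\defeq S^t-S$, and $F_t\defeq F(\X^t,\X)$, and assume that
\begin{equation}\label{abs}
\sum_{k\ge1}\frac{a_t^k}{k!}\,\|\delta_t^{k-1}F_t\|_1\,\|h_k(Z)\|_1<\infty.
\end{equation}
Define the Hermite sum and its residual by
\[
\tilde\tau_{t,s}\defeq
s\sum_{k\ge1}\frac{a_t^k}{k!}\,\E[\delta_t^{k-1}F_t\mid S]\,h_k(Z),
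\qquad
\rho_t\defeq\|a_t^2h_2(Z)-a_tSh_1(Z)-\tilde\tau_{t,s}\|_2.
\]
Then
\begin{equation}\label{sharp}
H(S,Z)\le\frac1{2\sqrt2}\int_0^\infty\Delta_t\,dt
\le\frac1{2\sqrt2}\Big\{t_D\|I_S(S)+S\score_S(S)+1\|_2
+\int_{t_D}^\infty\rho_t\,dt\Big\}.
\end{equation}
In particular, the inequalities of \citet{AM} hold:
\begin{align}
H(S,Z)\le\frac1{\sqrt2}\int_0^\infty\Delta_t\,dt
\le\frac1{\sqrt2}\Big\{&t_D(1+\|S\score_S(S)\|_2)
+\|\score_S(S)\|_2\Big(\sqrt{\tfrac D{1-D}}
-\tan^{-1}\sqrt{\tfrac D{1-D}}\Big)\nonumber\\
&+\tfrac D{1-D}\|I_S(S)\|_2+\int_{t_D}^\infty\rho_t\,dt\Big\}.\label{original}
\end{align}
\end{theorem}

\begin{remark}[Unused assumptions]
\citet{AM} also require $\E[S]=0$, $\mathrm{Var}(S)=1$, convex support, and
$f_S\in C^1$. None of these enters our proof.
\end{remark}

\begin{remark}[Summability]
Condition \eqref{abs} says that the series behind $\tilde\tau_{t,s}$ converges
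absolutely in $L^1$. The condition printed by \citet{AM} is
\begin{equation}\label{signed}
\sum_{k\ge1}\frac{k\,a_t^k}{\sqrt{(k-1)!}}\,
\|\E[\delta_t^{k-1}F_t\mid S]\|_2<\infty.
\end{equation}
With absolute values inside the conditional expectation, \eqref{signed} implies
\eqref{abs}, since $\|h_k(Z)\|_1\le\sqrt{k!}$. That is how it is used in their
Sec.~3.1, where Fubini's theorem is justified by \eqref{abs} with the larger
weights $1/(k-1)!$ in place of $1/k!$. Condition \eqref{abs} holds whenever
$\delta_t$ and $F_t$ are bounded, as they are in the U-statistic applications
of that paper.
\end{remark}

We prove Thm.~\ref{main} in Sec.~\ref{proof-main}. The objects $Z_t$,
$\Delta_t$, and $\tilde\tau_{t,s}$, and the split of the integral at $t_D$, are
those of \citet{AM}.

\subsection{Signed Moments Are Insufficient}

The next result, proved in Sec.~\ref{proof-counter}, shows that \eqref{signed}
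cannot replace \eqref{abs}, even when all the other assumptions of \citet{AM}
are kept.

\begin{proposition}[Failure under signed summability]\label{counter}
Let $S=\X$ have the density $f(x)=2/(\pi(1+x^2)^2)$, which is smooth and
positive with mean $0$ and variance $1$, and for which $\score_S(S)$,
$S\score_S(S)$, and $I_S(S)$ are bounded. There are choices of $s$, $D$, $F$,
and $\X^t$ for which every $\delta_t^jF_t$ is integrable and \eqref{signed}
holds for every $t$, yet the rightmost member of \eqref{original} is smaller
than $H(S,Z)$.
\end{proposition}

\subsection{Related Work}

The only earlier proof of \eqref{original} known to us is that of \citet{AM}.
It differentiates the Hellinger affinity, which requires separate positivity
and integrability lemmas. It then derives two representations of each score of
$Z_t$ from a uniqueness lemma and treats the Hermite sum by duality. Our proof
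never represents the individual scores, only the combination
$\partial_tf_t/f_t$.

The ingredients we use are classical. That Hellinger distance is controlled by
the Fisher--Rao length of a path \citep{Rao} is standard in statistics; see
\citet{IH} and \citet{Mielke}. Our Cauchy--Schwarz step is the principle of
\citet{Fisher} that discarding data cannot increase information.
Anti-symmetric identities are due to \citet{Stein}, and for $F_t=\delta_t$ ours
reduces to the identity used by \citet{Rollin}. Subtracting a conditionally
centered Hermite series along the Ornstein--Uhlenbeck flow is the idea of
\citet{Bonis}, extended to general anti-symmetric functions by \citet{FK}.
Closest to our treatment of that series, \citet{ZX} obtain their version from a
Gaussian likelihood ratio. These last three works concern Wasserstein
distances.

\section{Proof of Thm.~\ref{main}: Hellinger bound from exchangeable pairs}
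\label{proof-main}

For $t>0$ and $x\in\R$, our test function is the density at $x$ of $Z_t$ given
$S=y$,
\[
p(y)\defeq\varphi(z_y)/\sigma_t
\qquad\text{with}\qquad z_y\defeq(x-e^{-t}y)/\sigma_t,
\]
so that $f_t(x)=\E[p(S)]>0$. Primes on $p$ denote derivatives in $y$. Direct
differentiation gives
\begin{equation}\label{kernel}
p^{(k)}(y)=a_t^kh_k(z_y)p(y)
\qquad\text{and}\qquad
\partial_tp=p''-yp'=\partial_x^2p+x\,\partial_xp+p.
\end{equation}
These derivatives are bounded in $y$, locally uniformly in $(t,x)$, so we may
differentiate under the expectation. As $I_Z(x)+x\score_Z(x)=-1$, the two
expressions for $\partial_tp$ yield
\begin{equation}\label{speed}
\partial_tf_t(x)=\E[p''(S)-Sp'(S)]
\qquad\text{and}\qquad
\Delta_t^2=\int\frac{(\partial_tf_t)^2}{f_t}\,dx
=4\|\partial_t\sqrt{f_t}\|_{L^2(dx)}^2.
\end{equation}

\paragraph{The first inequality.}
By \eqref{speed} and Minkowski's integral inequality,
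\[
\|\sqrt{f_T}-\sqrt{f_\epsilon}\|_{L^2(dx)}\le\frac12\int_\epsilon^T\Delta_t\,dt
\qquad\text{for }0<\epsilon<T.
\]
Translations and dilations act continuously on $L^1(dx)$, so
$f_\epsilon\to f_S$ as $\epsilon\to0$ and $f_T\to\varphi$ as $T\to\infty$ in
$L^1(dx)$. Since $(\sqrt u-\sqrt v)^2\le|u-v|$, the left side tends to
$\sqrt2H(S,Z)$. This proves the first inequality of \eqref{sharp}.

For the second, we use the following implication, valid for any measurable $w$:
\begin{equation}\label{cs}
\partial_tf_t(x)=\E[w(S,z_S)p(S)]\ \text{ for a.e. }x
\qquad\Longrightarrow\qquad
\Delta_t\le\|w(S,Z)\|_2.
\end{equation}
Indeed, Cauchy--Schwarz gives
$(\partial_tf_t(x))^2/f_t(x)\le\E[w(S,z_S)^2p(S)]$, and the right side
integrates over $x$ to $\E[w(S,Z)^2]$. It remains to choose $w$.

\paragraph{Small times.}
A smooth cutoff extends \eqref{scores} to Schwartz functions. Applying its
second identity to $p$ and its first to $y\mapsto yp(y)$, we find that
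\[
\E[p''(S)-Sp'(S)]=\E[(I_S(S)+S\score_S(S)+1)\,p(S)].
\]
By \eqref{speed} and \eqref{cs}, $\Delta_t\le\|I_S(S)+S\score_S(S)+1\|_2$ for
every $t>0$.

\paragraph{Large times.}
Fix $t\ge t_D$. The divided difference
\[
Q(y,\tilde y)\defeq\frac{p(\tilde y)-p(y)}{\tilde y-y},
\qquad Q(y,y)\defeq p'(y),
\]
is bounded and symmetric, while $F_t$ is integrable and changes sign when $\X$
and $\X^t$ are swapped. Hence $\E[F_tQ(S,S^t)]=0$. As $p$ is entire, this reads
\begin{equation}\label{stein}
0=\E\Big[\sum_{k\ge1}\frac{\delta_t^{k-1}F_t}{k!}\,p^{(k)}(S)\Big].
\end{equation}
By \eqref{kernel}, $\int|p^{(k)}(y)|\,dx=a_t^k\|h_k(Z)\|_1$ for every $y$. So
\eqref{abs} makes the series in \eqref{stein} absolutely convergent in $L^1$
for a.e.\ $x$, and we may condition on $S$ term by term. Writing
$\tilde\tau_{t,s}=\tau(S,Z)$ and using \eqref{kernel}, we obtain
$\E[\tau(S,z_S)p(S)]=0$. Subtracting this from \eqref{speed} gives
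\[
\partial_tf_t(x)
=\E\big[\big(a_t^2h_2(z_S)-a_tSh_1(z_S)-\tau(S,z_S)\big)\,p(S)\big]
\qquad\text{for a.e. }x,
\]
so $\Delta_t\le\rho_t$ by \eqref{cs}.

Integrating the two bounds on $\Delta_t$ over $(0,t_D)$ and $[t_D,\infty)$
completes the proof of \eqref{sharp}. Finally, \eqref{original} follows from
the triangle inequality, $t_D\le\frac D{1-D}$, and $\tan^{-1}u\le u$ for
$u\ge0$. \qed

\begin{remark}[A bound without summability]
The identity $\E[F_tQ(S,S^t)]=0$ needs only $F_t\in L^1$. Moreover,
$p(y+\delta)/p(y)=e^{a_t\delta z_y-a_t^2\delta^2/2}$. Omitting the Taylor
expansion therefore proves Thm.~\ref{main} for every integrable $F_t$, with
$\tilde\tau_{t,s}$ replaced by
\[
s\,\E\Big[F_t\,\frac{e^{a_t\delta_tZ-a_t^2\delta_t^2/2}-1}{\delta_t}
\,\Big|\,S,Z\Big],
\]
where the quotient is read as $a_tZ$ if $\delta_t=0$. The only role of
\eqref{abs} is to identify this expression with the Hermite sum.
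\end{remark}

\section{Proof of Prop.~\ref{counter}: Failure under signed summability}
\label{proof-counter}

The stated properties of $S$ follow by direct integration and from
$\score_S(x)=-4x/(1+x^2)$ and $I_S=\score_S'+\score_S^2$. Take $s=1$, and let
$\X^t$ be one independent copy of $S$ for all $t$. Since $H(S,Z)>0$, we may fix
$D$ so small that the terms in braces in \eqref{original}, other than the
integral, sum to less than $H(S,Z)$. Both $a_t$ and $a_t^2$ are integrable on
$[t_D,\infty)$. It therefore suffices to find, for each $\epsilon>0$, a function
$F$ with the stated integrability and summability for which
$\rho_t\le\epsilon(\sqrt2a_t^2+a_t)$.

We begin with two approximations in the real space $L^2(dx/f)$, whose norm is
$\|m\|_*\defeq\|(m/f)(S)\|_2$. Under the pairing $\int mv\,dx$, its dual is
$L^2(f\,dx)$, a space of tempered distributions. Write
$\hat m(\xi)\defeq\int e^{-i\xi x}m(x)\,dx$.

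If $v\in L^2(f\,dx)$ annihilates every real $A$ with $\hat A\in C_c^\infty(\R)$,
then $v=0$, so such functions $A$ are dense. Choose one with
$\|f-A\|_*\le\epsilon$ and $\int A=1$. The normalization can be arranged by
rescaling, as $|\int(f-A)|\le\|f-A\|_*$.

If $v$ annihilates every real $B$ with
$\hat B\in C_c^\infty(\R\setminus\{0\})$, then $\hat v$ is supported at $0$.
Thus $v$ is a polynomial, and its degree is at most one because
$\E[S^4]=\infty$. The function $q\defeq xf+A'$ lies in $L^2(dx/f)$ and
satisfies $\int q=0$ and $\int xq=1-\int A=0$. By the Hahn--Banach theorem,
some such $B$ has $\|q-B\|_*\le\epsilon$.

Next, let $K$ be a real even Schwartz function with $\hat K=1$ on $[-1,1]$ and
$\hat K=0$ outside $[-2,2]$, and put $K_r(u)\defeq rK(ru)$. Choose $R,r>0$ so
that $\hat A$ is supported in $[-R,R]$ and $\hat B$ vanishes on $[-2r,2r]$.
Define
\[
\nu(x,y)\defeq-(A(x)+A(y))K_R'(y-x)+(B(y)-B(x))K_r(y-x),
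\qquad
F(y,x)\defeq\frac{\nu(x,y)}{f(x)f(y)}.
\]
As $\nu$ is an anti-symmetric Schwartz function on $\R^2$, the function $F$ is
anti-symmetric and every $\delta_t^jF_t$ is integrable. Furthermore,
\[
\E[\delta_t^jF_t\mid S]=(m_j/f)(S)
\qquad\text{for}\qquad m_j(x)\defeq\int u^j\nu(x,x+u)\,du.
\]

We now compute $m_j$. By Fourier inversion, $\int GK_R=G(0)$ if $G$ is a
polynomial or a Schwartz function with $\hat G$ supported in $[-R,R]$.
Likewise, $\int u^jK_r(u)\,du=\mathbf 1\{j=0\}$ and
$\int u^jB(x+u)K_r(u)\,du=0$. Translation, differentiation, and multiplication
by $u^j$ do not enlarge Fourier supports, so one integration by parts gives
\[
m_j(x)=\partial_u\big[u^j(A(x)+A(x+u))\big]\big|_{u=0}-B(x)\mathbf 1\{j=0\}.
\]
That is, $m_0=A'-B$, $m_1=2A$, and $m_j=0$ for all $j\ge2$. The sum in
\eqref{signed} thus has only two nonzero terms, both finite, and
\[
\rho_t=\Big\|a_t^2\,\frac{f-A}{f}(S)\,h_2(Z)
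-a_t\,\frac{q-B}{f}(S)\,h_1(Z)\Big\|_2
\le\epsilon(\sqrt2a_t^2+a_t),
\]
as required. \qed

\begin{thebibliography}{10}

\bibitem[Austern and Mackey(2024)]{AM}
M.~Austern and L.~Mackey.
Bounding Hellinger distance with Stein's method.
arXiv:2411.04322, 2024.

\bibitem[Bonis(2020)]{Bonis}
T.~Bonis.
Stein's method for normal approximation in Wasserstein distances with
application to the multivariate central limit theorem.
\emph{Probab. Theory Related Fields}, 178:827--860, 2020.

\bibitem[Fang and Koike(2023)]{FK}
X.~Fang and Y.~Koike.
From $p$-Wasserstein bounds to moderate deviations.
\emph{Electron. J. Probab.}, 28, 2023. arXiv:2205.13307.

\bibitem[Fisher(1925)]{Fisher}
R.~A. Fisher.
Theory of statistical estimation.
\emph{Proc. Cambridge Philos. Soc.}, 22:700--725, 1925.

\bibitem[Ibragimov and Has'minskii(1981)]{IH}
I.~A. Ibragimov and R.~Z. Has'minskii.
\emph{Statistical Estimation: Asymptotic Theory}.
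Springer, 1981.

\bibitem[Mielke(2025)]{Mielke}
A.~Mielke.
Some notes on the Hellinger distance and various Fisher--Rao distances.
arXiv:2510.02537, 2025.

\bibitem[Rao(1945)]{Rao}
C.~R. Rao.
Information and the accuracy attainable in the estimation of statistical
parameters.
\emph{Bull. Calcutta Math. Soc.}, 37:81--91, 1945.

\bibitem[R\"ollin(2008)]{Rollin}
A.~R\"ollin.
A note on the exchangeability condition in Stein's method.
\emph{Statist. Probab. Lett.}, 78:1800--1806, 2008.

\bibitem[Stein(1986)]{Stein}
C.~Stein.
\emph{Approximate Computation of Expectations}.
IMS Lecture Notes Monogr. Ser., 7, 1986.

\bibitem[Zhang and Xie(2026)]{ZX}
Y.~Zhang and Q.~Xie.
Gaussian approximation in Wasserstein-$p$: Markovian martingale differences and
stochastic approximation.
arXiv:2609.09480, 2026.

\end{thebibliography}
\end{document}
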